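\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\mathbb P}
\def\E{\mathbb{E}}
\def\dd{\mathrm{d}}
\def\ee{\mathrm{e}}
\def\cc{\mathcal{C}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{The exact range of harmonic moment bounds\\
for non homogeneous branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a Galton-Watson process with positive values, started from $k$
individuals, whose reproduction laws vary inside a given family. Piau bounded
the ratio of its mean to its harmonic mean for square integrable laws and
large enough $k$. For an arbitrary family of integrable laws, every $k$ and
every order $r>0$, we give a necessary and sufficient condition for the
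normalized harmonic moment of order $r$ to be uniformly bounded. When the
means are bounded, this reduces to a uniform $L\log L$ condition and to
$k>r/\gamma$, where $\gamma$ is the infimum of the Schr\"oder exponents. In
this whole range we prove explicit bounds, which contain Piau's with the same
constants. We also find an exact equivalent, for large $k$, of the gap between
the two means, and the order of the harmonic moments when they are not
governed by the mean. Finally, we prove Piau's monotonicity conjecture for the
Bernoulli model of the polymerase chain reaction.
\end{abstract}

\section*{Introduction}

Estimators built from one generation of a branching process involve the
harmonic moment $\E(1/Z_n)$, notably in models of the polymerase chain
reaction. This moment is rarely computable, so one wants to know when it can
be replaced by $1/\E(Z_n)$, and at what cost. Piau (2006a) answered this for
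processes without deaths whose reproduction laws all belong to one of his
classes $\mathcal A_c$. If $Z_0=k>c$, the product $\E(Z_n)\,\E(1/Z_n)$ is then
at most $k/(k-c)$. Dual classes $\mathcal A'_c$ give lower bounds.

This result has three limitations. The laws must be square integrable. The
constant $c$ grows with their variance, so that many initial populations are
left out. Lastly, the upper and lower bounds generally use different
constants, and do not identify the error. We remove these three limitations.
In particular, we characterize the families of laws and the initial
populations for which a uniform bound exists.

\section{Results}
\label{s.res}

A \emph{mechanism} is a sequence $\Xi=(\xi_i)_{i\ge1}$ of laws on
$\{1,2,\ldots\}$, integrable unless stated otherwise. Given the past, $Z_i$ is
the sum of $Z_{i-1}$ independent variables of law $\xi_i$. We write $\E_k$ for
the expectation when $Z_0=k$. To a law $\xi$ we attach a variable $L$ of law
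$\xi$ and
$$
f(t):=\E(t^L),\qquad \mu:=\E(L),\qquad p:=\P(L=1),\qquad X:=L/\mu .
$$
These objects carry an index $i$ when $\xi=\xi_i$. Let
$M_n:=\mu_1\cdots\mu_n$ and $M_0:=1$. The Schr\"oder exponent of
$\xi\ne\delta_1$ is $\gamma(\xi):=\log(1/p)/\log\mu\in(0,\infty]$.

We begin with what our results say about a single reproduction law.

\begin{theorem}
\label{t.hom}
Assume that $\xi_i=\xi$ for every $i$, that $0<p<1$ and that $\E(L\log L)$ is
finite. Let $c:=1/\gamma(\xi)$ and $H_k:=\sup_n\mu^n\,\E_k(1/Z_n)$. Then $H_k$
is infinite for $k\le c$ and, for every $k>c$,
$$
\ee^{-I_-}/(k-c)\le H_k\le\ee^{I_+}/(k-c),
$$
where $I_\pm$ are the integrals of definition~\ref{d.I} for $\cc=\{\xi\}$,
which are finite. When $k\to\infty$,
$$
k\,H_k-1\sim\sum_{i\ge0}\E\left(\frac{(X-1)^2}{k\mu^i+X-1}\right).
$$
\end{theorem}

From now on we fix a real number $r>0$ and set
$$
R_{k,n}:=\E_k\big((kM_n/Z_n)^r\big),\qquad R_k:=\sup_nR_{k,n}.
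$$
By convexity, $R_{k,n}$ is nondecreasing in $n$, from $R_{k,0}=1$. A
\emph{family} is a nonempty set $\cc$ of integrable laws on $\{1,2,\ldots\}$.
We exclude from families the law $\delta_1$, which has no effect on the
process. Let $R_k(\cc)$ be the supremum of $R_k$ over the mechanisms with
terms in $\cc$.

\subsection{Explicit bounds}

For $c>0$ and $k>rc$, let $[k,c]_r:=c^r\,\Gamma(k/c)/\Gamma(k/c-r)$, so that
$[k,c]_1=k-c$. For $k\le rc$, let $1/[k,c]_r:=\infty$.

\begin{definition}
\label{d.I}
Given a family $\cc$ and $c>0$, let
$F_\xi(y):=f\big((1+y)^{-1/c}\big)^{-c}-1$ for $y\ge0$, and
$$
\eps_+(y):=\sup_{\xi\in\cc}\,\sup_{0\le z\le y}\frac{\mu z-F_\xi(z)}{\mu-1},
\qquad
\eps_-(y):=\sup_{\xi\in\cc}\,\sup_{0\le z\le y}\frac{F_\xi(z)-\mu z}{\mu-1}.
$$
Both functions are nonnegative and nondecreasing, and $\eps_+(y)\le y$ because
$F_\xi(z)\ge z$. Define $I_+$ and $I_-$ in $[0,\infty]$ by
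$$
I_+:=\int_0^\infty\Big(\frac1{y-\eps_+(y)}-\frac1y\Big)\dd y,
\qquad
I_-:=\int_0^\infty\Big(\frac1y-\frac1{y+\eps_-(y)}\Big)\dd y .
$$
\end{definition}

\begin{theorem}
\label{t.exp}
Let $c>0$ and consider a mechanism with terms in $\cc$.

{\bf (1)} For every $k>rc$ and $n\ge0$,
$$
M_n^r\,\E_k(1/Z_n^r)\le\ee^{rI_+}/[k,c]_r .
$$

{\bf (2)} If $M_n\to\infty$ and $I_-$ is finite, then, for every $k\ge1$,
$$
\lim_{n\to\infty}M_n^r\,\E_k(1/Z_n^r)\ge\ee^{-rI_-}/[k,c]_r .
$$
\end{theorem}

The class $\mathcal A_c$ is defined by the inequality
$f(t)\le t\,(\mu-(\mu-1)t^c)^{-1/c}$, which is equivalent to
$F_\xi(y)\ge\mu y$. The class $\mathcal A'_c$ is defined by the reverse
inequality. Hence theorems 2 and 8 of Piau (2006a) are exactly the cases
$I_+=0$ and $I_-=0$ of theorem~\ref{t.exp}.

\subsection{The exact range}

Two things can make the harmonic moments large. The mean may be carried by
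rare large offspring, or the population may stay small for a long time. We
introduce one quantity for each.

\begin{definition}
For a mechanism and $N\ge1$, let
$$
\Delta(N):=\sum_{i\ge1}\E\left(\frac{(X_i-1)^2}{NM_{i-1}+X_i}\right).
$$
A family satisfies {\rm(KS)} if $\Delta(1)$ is finite for each mechanism with
terms in this family. For a law $\xi=\xi_1$, let
$$
T_k(\xi):=\frac{\E_k\big((k\mu/Z_1)^r\,;\,Z_1>k\big)}{1-p^k\mu^r}
$$
if $p^k\mu^r<1$, and $T_k(\xi):=\infty$ otherwise. Let
$T_k(\cc):=\sup_{\xi\in\cc}T_k(\xi)$.
\end{definition}

Our main result follows. Its first part makes no assumption on the family.

\begin{theorem}
\label{t.main}
Let $\cc$ be a family and $k\ge1$.

{\bf (1)} $R_k(\cc)$ is finite if and only if $\cc$ satisfies {\rm(KS)} and
$T_k(\cc)$ is finite. Moreover,
$$
T_k(\cc)\le R_k(\cc)\le T_k(\cc)\,R_{k+1}(\cc).
$$

{\bf (2)} Assume that the means of the laws in $\cc$ are bounded, and let
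$$
c_*:=\sup_{\xi\in\cc}\frac1{\gamma(\xi)},\qquad
\omega(s):=\sup_{\xi\in\cc}
\frac{\E\big((L-1)\min\{1,s(L-1)\}\big)}{\mu-1}.
$$
Then $R_k(\cc)$ is finite if and only if
$$
k>r\,c_*\qquad\mbox{and}\qquad\int_0^1\omega(s)\,\dd s/s<\infty .
$$
In this case, $I_+$ is finite for every positive $c\ge c_*$.
\end{theorem}

Thus, for bounded means, theorem~\ref{t.exp} provides a finite explicit bound
whenever any finite bound exists. For a single law, the condition on $\omega$
is the $L\log L$ condition.

The gain is substantial even for square integrable laws. Take $r=1$ and the
laws $\frac12\delta_1+(\frac12-m^{-3/2})\,\delta_2+m^{-3/2}\,\delta_m$,
$m\ge3$. Their variances are of order $\sqrt m$, so Piau's theorem requires
$k$ to be at least of this order. But $c_*<1$ and $\omega(s)=O(\sqrt s)$, so
our bound holds for every $k\ge1$, uniformly in $m$.

When the means are unbounded, the Schr\"oder exponents no longer determine the
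threshold. Let $\theta>0$ and consider the laws
$m^{-\theta}\delta_2+(1-m^{-\theta})\,\delta_m$, $m\ge3$. Here $c_*=0$, (KS)
holds and $T_k(\xi)$ is of order $1+m^{r-k\theta}$. Hence $R_k(\cc)$ is finite
if and only if $k\theta\ge r$, equality included.

\subsection{Large initial populations}

We next evaluate $R_{k,n}-1$. Writing $N_i:=kM_{i-1}$, let
$$
D_n(k):=\sum_{i=1}^nN_i\left(\E\Big(\Big(1+\frac{X_i-1}{N_i}\Big)^{-r}\Big)-1\right).
$$
When $r=1$, the $i$th term equals $\E\big((X_i-1)^2/(N_i+X_i-1)\big)$.

\begin{theorem}
\label{t.gap}
{\bf (1)} For every mechanism, every $k\ge1$ and every $n\ge0$,
$$
R_{k,n}\ge1+\big(k/(k+1)\big)^{r+1}\,D_n(k+1).
$$

{\bf (2)} Consider any mechanism such that $R_{k_0}$ is finite for some $k_0$.
When $k\to\infty$, uniformly in $n$, $D_n(k)\to0$ and
$$
R_{k,n}=1+(1+o(1))\,D_n(k).
$$
If $R_{k_0}(\cc)$ is finite, this also holds uniformly over the mechanisms
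with terms in $\cc$.
\end{theorem}

The hypothesis of part (2) only excludes the case where every $R_k$ is
infinite. Under this hypothesis and for $r=1$, Fatou's lemma and dominated
convergence give
$$
k\,(R_k-1)\to v:=\sum_{i\ge1}\mathrm{Var}(X_i)/M_{i-1}\in[0,\infty].
$$
Hence the bound $\sup_nM_n\,\E_k(1/Z_n)\le1/(k-c)$ holds for all large $k$ if
$c>v$, and fails for all large $k$ if $c<v$. For a single law such that
$\P(L>y)$ is of order $y^{-\alpha}$ with $1<\alpha<2$, $R_k-1$ is of order
$k^{1-\alpha}$.

\subsection{Small initial populations}

The next theorem concerns one given mechanism. It applies whether or not $R_k$
is finite, and its first part needs no moment at all. Let
$P_n:=p_1\cdots p_n$ and $P_0:=1$. Given $x>0$ and $0\le j\le n$, let
$s_{j,n}$ be the solution $s$ of $\E(\ee^{-sZ_n}\mid Z_j=1)=\ee^{-x}$. Thus
$1/s_{j,n}$ is the Seneta-Heyde norming of the process started at time $j$. We
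write $a\asymp b$ when $a/b$ lies between two positive constants.

\begin{theorem}
\label{t.small}
Assume that $p_i\ge p_*>0$ for every $i$.

{\bf (1)} For laws which are not necessarily integrable, and with constants
depending only on $(p_*,k,r,x)$,
$$
\E_k(1/Z_n^r)\asymp P_n^k+\sum_{j=0}^{n-1}(1-p_{j+1})\,P_j^k\,s_{j,n}^r .
$$

{\bf (2)} If the laws belong to a family $\cc$ satisfying {\rm(KS)}, then,
with constants depending only on $(p_*,k,r,\cc)$,
$$
R_{k,n}\asymp P_n^kM_n^r+\sum_{j=0}^{n-1}(1-p_{j+1})\,P_j^k\,M_j^r .
$$
\end{theorem}

We do not claim a closed criterion for every individual mechanism. When
$\inf_ip_i=0$, theorem~\ref{t.small} does not apply, and theorem~\ref{t.main}
decides finiteness only for the worst mechanism built from the same laws.

\subsection{Bernoulli case}

For $x\in(0,1]$, let $B_k(x):=\lim_n(1+x)^n\,\E_k(1/Z_n)$ when every $\xi_i$
equals $(1-x)\delta_1+x\delta_2$. Part (1) below is the conjecture stated in
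section 6.3 of Piau (2006a). Part (2) replaces the two bounds of theorem 6 of
that paper by the optimal ones.

\begin{theorem}
\label{t.ber}
Let $k\ge1$.

{\bf (1)} The function $B_k$ is strictly decreasing on $(0,1]$.

{\bf (2)} Let $\xi_i=(1-x_i)\delta_1+x_i\delta_2$ and $x\in(0,1]$. If
$x_i\ge x$ for every $i\le n$, then $M_n\,\E_k(1/Z_n)\le B_k(x)$. If
$x_i\le x$ for every $i$ and $\sum_ix_i$ diverges, then
$\lim_nM_n\,\E_k(1/Z_n)\ge B_k(x)$.
\end{theorem}

\subsection{Related studies}

The closest work is Piau (2006a), and the conjugation behind
definition~\ref{d.I} comes from its comparison functions. Piau (2006b) finds
the exact threshold in $k$ for homogeneous square integrable processes in
continuous time, and notes that the discrete time bounds obtained there do not
give the exact set of populations. The passage from $k+1$ to $k$ in
theorem~\ref{t.main} adapts a recursion of that paper.

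For homogeneous processes, the finiteness criterion in theorem~\ref{t.hom} is
known: it follows from Dubuc (1971) and from Ney and Vidyashankar (2003). The
latter authors obtain the three asymptotic regimes of $\E_1(1/Z_n^r)$.
Theorem~\ref{t.small} extends their orders of magnitude, though not their
limits, to varying laws.

In random environments, the critical order of the harmonic moments was found
by Hambly (1992) for almost every environment. Huang and Liu (2012) and Grama,
Liu and Miqueu (2017) treat the moments averaged over the environment. Huang
and Liu also bound the moments of some small order uniformly in the
environment, assuming that $\mu$ and $p$ stay away from $1$ and that the
moments of some order $1+\delta$ are bounded. In section~\ref{s.gen} we
follow their scheme of bounding the Laplace transform at one point and
propagating this bound.

The letters (KS) refer to Kesten and Stigum. Lemmas~\ref{l.A} and
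\ref{l.Lam} show that $\Delta(1)$ is finite if and only if $Z_n/M_n$ converges
in $L^1$. A criterion for this convergence is already known, the sufficiency
being due to Goettge (1976) and the necessity to Iyer (2026). What we need is
a quantitative form, which we prove directly. The use of inverse generating
functions goes back to Seneta (1968).

\subsection{Plan}

Section~\ref{s.lap} reduces the problem to the study of one convex function.
Section~\ref{s.exp} proves the explicit bounds and settles the case of bounded
means. Section~\ref{s.gen} treats arbitrary families.
Sections~\ref{s.large}, \ref{s.small} and \ref{s.ber} prove
theorems~\ref{t.gap}, \ref{t.small} and \ref{t.ber}.

\section{From harmonic moments to Laplace exponents}
\label{s.lap}

\subsection{Results}

The function $u_i(s):=-\log f_i(\ee^{-s})$ is an increasing concave bijection
of $[0,\infty)$, and $s\le u_i(s)\le\mu_is$. Let
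$U_n:=u_1\circ\cdots\circ u_n$, so that $\E_k(\ee^{-sZ_n})=\ee^{-kU_n(s)}$.
Let $V_n$ be the inverse of $U_n$ and
$$
\Lambda_n(x):=M_nV_n(x)/x,\qquad x>0.
$$
Then $\Lambda_n(x)\ge1$, and $\Lambda_n(x)$ is nondecreasing in $x$ and in
$n$. Let $G$ denote a random variable of density $g^r\ee^{-g}/\Gamma(r+1)$ on
$(0,\infty)$.

\begin{lemma}
\label{l.rep}
One has
\begin{equation}
\label{e.rep}
\Gamma(r+1)\,\E_k(1/Z_n^r)=\int_0^\infty\E_k(\ee^{-sZ_n})\,\dd(s^r)
=\int_0^\infty k\,\ee^{-kx}\,V_n(x)^r\,\dd x .
\end{equation}
Hence $R_{k,n}=\E(\Lambda_n(G/k)^r)$. In particular, $R_{k,n}$ is
nonincreasing in $k$ and $\Lambda_n(x)^r\le\ee^{kx}R_{k,n}$.
\end{lemma}

Let $\psi(z):=\ee^{-z}-1+z$ and, for $n\le\infty$,
$$
a_i(y):=\E\big(\psi(y(X_i-1))\big)/y,\qquad
A_n(x):=\sum_{i=1}^na_i(x/M_{i-1}).
$$

\begin{lemma}
\label{l.A}
{\bf (1)} $A_n$ is nondecreasing, and
$A_n(\lambda x)\le\lambda\,\ee^{(\lambda-1)x}A_n(x)$ for every $\lambda\ge1$.

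{\bf (2)} For $x\le1$, $A_\infty(x)\asymp\Delta(1/x)$, with universal
constants.

{\bf (3)} $r\,\E(A_n(G/k))=D_n(k)$.
\end{lemma}

\begin{lemma}
\label{l.Lam}
For every positive $s$ and $x$,
$$
U_n(s/M_n)\ge s\,(1-A_n(s)),\qquad \log\Lambda_n(x)\ge\ee^{-x}A_n(x).
$$
If $A_n(2x)\le1/2$, then $\Lambda_n(x)\le2$ and
$1-1/\Lambda_n(x)\le A_n(x\Lambda_n(x))$.
\end{lemma}

\begin{lemma}
\label{l.KS}
{\bf (1)} If $R_k$ is finite for some $k$, then $\Delta(1)$ is finite and
$A_\infty(x)\to0$ when $x\to0$.

{\bf (2)} If $\cc$ satisfies {\rm(KS)}, then $A_\infty(x)\to0$ when $x\to0$,
uniformly over the mechanisms with terms in $\cc$.
\end{lemma}

\subsection{Proofs}

\begin{proof}[Proof of lemma~\ref{l.rep}]
The first equality follows from
$\Gamma(r+1)\,z^{-r}=\int_0^\infty\ee^{-sz}\,\dd(s^r)$. For the second one,
write $\ee^{-kU_n(s)}$ as the integral of $k\ee^{-kx}$ over
$\{x\,;\,V_n(x)>s\}$ and use Fubini's theorem. The last bound holds because
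$\Lambda_n$ is nondecreasing and $\P(G\ge kx)\ge\ee^{-kx}$.
\end{proof}

\begin{proof}[Proof of lemma~\ref{l.A}]
(1) Since $\psi$ is convex and $\psi(0)=0$, each $a_i$ is nondecreasing. The
formula $\psi(z)=z^2\int_0^1(1-t)\,\ee^{-tz}\,\dd t$ shows that
$\psi(\lambda z)\le\lambda^2\ee^{(\lambda-1)x}\psi(z)$ for $z\ge-x$. Apply this
to $z=x(X_i-1)/M_{i-1}$.

(2) The function $\psi(z)(2+z)/z^2$ is continuous and positive on
$[-1,\infty)$ and tends to $1$ at infinity. Thus, for $y\le1$,
$$
\frac{\psi(y(X-1))}y\asymp\frac{(X-1)^2}{2/y+X-1}\asymp\frac{(X-1)^2}{1/y+X}.
$$

(3) For $z>-1$, one has $r\,\E(\psi(Gz)/G)=(1+z)^{-r}-1+rz$. Take
$z=(X_i-1)/N_i$, multiply by $N_i$ and use $\E(X_i)=1$.
\end{proof}

\begin{proof}[Proof of lemma~\ref{l.Lam}]
Let $w_i(y):=u_i(y/\mu_i)$. The ratio $w_i(y)/y$ is nonincreasing, with values
in $(0,1]$. The number $d:=y-w_i(y)$ lies in $[0,y]$ and satisfies
$\ee^d-1=y\,a_i(y)$. Since $d\le\ee^d-1\le d\,\ee^y$,
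\begin{equation}
\label{e.w}
\ee^{-y}a_i(y)\le1-w_i(y)/y\le a_i(y).
\end{equation}
Let $t_n:=s/M_n$ and $t_{i-1}:=u_i(t_i)$ for $1\le i\le n$, so that
$t_0=U_n(s/M_n)$. With $y_i:=\mu_it_i$,
$$
t_0/s=\prod_{i=1}^nw_i(y_i)/y_i .
$$
The sequence $(M_it_i)_i$ is nondecreasing from $t_0$ to $s$, hence
$t_0/M_{i-1}\le y_i\le s/M_{i-1}$. By monotonicity and (\ref{e.w}),
$$
1-A_n(s)\le t_0/s\le\exp\big(-\ee^{-t_0}A_n(t_0)\big).
$$
The left inequality is the first claim. For $s=x\Lambda_n(x)$ one has $t_0=x$,
which gives the second claim and the bound
$1-1/\Lambda_n(x)\le A_n(x\Lambda_n(x))$. Finally, if $A_n(2x)\le1/2$, then
$U_n(2x/M_n)\ge x$, that is, $\Lambda_n(x)\le2$.
\end{proof}

\begin{proof}[Proof of lemma~\ref{l.KS}]
(1) By lemmas~\ref{l.rep} and \ref{l.Lam}, $A_n(1)$ is bounded in $n$. Hence
$\Delta(1)$ is finite, and $\Delta(N)\to0$ when $N\to\infty$ by dominated
convergence. Lemma~\ref{l.A}(2) concludes.

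(2) Assume the contrary. By monotonicity, there exists $\eta>0$ such that, for
every $x>0$, some finite sequence of laws in $\cc$ satisfies $A_n(x)>\eta$. We
build a mechanism in blocks. If the product of the means chosen so far is $M$,
we append a finite sequence such that $A_n(1/M)>\eta$. Each block contributes
more than $\eta$ to $A_\infty(1)$. Hence $\Delta(1)$ is infinite, which
contradicts (KS).
\end{proof}

\section{Explicit bounds and bounded means}
\label{s.exp}

\subsection{Results}

The proof of theorem~\ref{t.exp} constructs a function which each generation
multiplies by at least, respectively at most, its mean. The next lemma shows
that the resulting bounds are finite up to the critical value of $c$.

\begin{lemma}
\label{l.I}
Assume that the means of the laws in $\cc$ are at most $\bar\mu$.

{\bf (1)} If $\int_0^1\omega(s)\,\dd s/s$ is finite and $c\ge1/\gamma(\xi)$
for every $\xi\in\cc$, then $I_+$ is finite.

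{\bf (2)} If $c\le1/\gamma(\xi)$ for every $\xi\in\cc$, then
$I_-\le1+\bar\mu\,2^{\bar\mu}$.
\end{lemma}

\subsection{Proofs}

\begin{proof}[Proof of theorem~\ref{t.exp}]
Fix $x>0$ and let $y_i:=\ee^{cV_i(x)}-1$. Since
$F_{\xi_i}(\ee^{cs}-1)=\ee^{cu_i(s)}-1$,
$$
y_0=\ee^{cx}-1,\qquad F_{\xi_i}(y_i)=y_{i-1}.
$$
The change of variable $t=\ee^{-cx}$ gives, for every $k\ge1$,
\begin{equation}
\label{e.beta}
\frac1{\Gamma(r+1)}\int_0^\infty k\,\ee^{-kx}
\Big(\frac{\ee^{cx}-1}c\Big)^r\dd x=\frac1{[k,c]_r}.
\end{equation}

(1) We may assume that $I_+$ is finite. Let $b(y):=y-\eps_+(y)$. Then
$b(y+h)\le b(y)+h$ for $h\ge0$. In particular $b$ is positive on $(0,\infty)$,
since a zero of $b$ would make $I_+$ infinite. Define
$$
K(y):=y\,\exp\int_0^y\Big(\frac1{b(z)}-\frac1z\Big)\dd z,
$$
so that $y\le K(y)\le\ee^{I_+}y$. For $\xi\in\cc$, the definition of $\eps_+$
gives $F_\xi(y)\ge y+(\mu-1)\,b(y)$. Therefore
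$$
\log\frac{K(F_\xi(y))}{K(y)}=\int_y^{F_\xi(y)}\frac{\dd z}{b(z)}
\ge\int_0^{(\mu-1)b(y)}\frac{\dd h}{b(y)+h}=\log\mu .
$$
Iterating this, we get
$$
c\,M_nV_n(x)\le M_ny_n\le M_nK(y_n)\le K(y_0)\le\ee^{I_+}(\ee^{cx}-1).
$$
The result follows from (\ref{e.rep}) and (\ref{e.beta}).

(2) Since $I_-$ is finite, so is $\eps_-$. Define $K$ by the same formula with
$b(y):=y+\eps_-(y)$. Now
$$
\ee^{-I_-}y\le K(y)\le y,\quad b(y+h)\ge b(y)+h,\quad
F_\xi(y)\le y+(\mu-1)\,b(y).
$$
The same computation yields $K(F_\xi(y))\le\mu K(y)$, hence
$\ee^{-I_-}y_0\le M_ny_n$. This reads
$cV_n(x)\ge\log(1+\ee^{-I_-}y_0/M_n)$. Since $M_n\to\infty$,
$$
\lim_{n\to\infty}M_nV_n(x)\ge\ee^{-I_-}(\ee^{cx}-1)/c .
$$
We conclude by monotone convergence, (\ref{e.rep}) and (\ref{e.beta}).
\end{proof}

\begin{proof}[Proof of lemma~\ref{l.I}]
(1) We study the integrand of $I_+$ near zero, on compact intervals, and near
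infinity. Let $s:=\log(1+y)/c$ and $g(s):=-\log\E(\ee^{-s(L-1)})$. Then
$$
F_\xi(y)-y=(1+y)\,(\ee^{cg(s)}-1),
$$
which is nondecreasing in $y$. Since $1-\ee^{-z}\ge z\,(1-\min\{1,z\})$,
$$
g(s)\ge\E(1-\ee^{-s(L-1)})\ge(\mu-1)\,s\,(1-\omega(s)).
$$
The function $\omega$ is nondecreasing and at most $1$. Using
$(1+y)\log(1+y)\ge y$ and $s\le y/c$, we obtain
$$
F_\xi(y)-y\ge(\mu-1)\,y\,(1-\omega(y/c)).
$$
Hence $\eps_+(y)\le y\,\omega(y/c)$. The hypothesis implies that
$\omega(0^+)=0$, so we can choose $\eta>0$ such that $\omega(\eta/c)\le1/2$. On
$(0,\eta]$, the integrand is at most $2\,\omega(y/c)/y$, which is integrable.

For $z\ge\eta$, monotonicity gives $F_\xi(z)-z\ge(\mu-1)\,\eta/2$. Thus
$y-\eps_+(y)\ge\eta/2$ for $y\ge\eta$, and the integrand is bounded on
$[\eta,\infty)$.

Finally, let $q:=\mu^{-1/c}$ and $t:=(1+y)^{-1/c}$. Since $p\le q$, one has
$f(t)\le qt+(1-q)t^2$, hence
$$
1+F_\xi(y)\ge\mu(1+y)\big(1+(\mu^{1/c}-1)t\big)^{-c}
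\ge\mu(1+y)\big(1-c\,(\mu^{1/c}-1)t\big).
$$
Therefore $\mu y-F_\xi(y)\le c\,\mu\,(\mu^{1/c}-1)(1+y)^{1-1/c}$. The ratio
$\mu(\mu^{1/c}-1)/(\mu-1)$ is bounded on $(1,\bar\mu]$, so
$\eps_+(y)=O(1+y^{1-1/c})$ at infinity. The integrand is then
$O(y^{-2}+y^{-1-1/c})$.

(2) The bound $f(t)\ge pt\ge\mu^{-1/c}t$ gives $1+F_\xi(y)\le\mu(1+y)$, hence
$\eps_-\le1$. By Jensen's inequality $f(t)\ge t^\mu$, so that, for $y\le1$,
$$
F_\xi(y)\le(1+y)^\mu-1\le\mu y+\mu(\mu-1)\,2^\mu y^2 .
$$
Thus $\eps_-(y)\le\bar\mu\,2^{\bar\mu}y^2$ on $[0,1]$. It remains to note that
$I_-\le\int_0^\infty\eps_-(y)\,\dd y/y^2$.
\end{proof}

\begin{proof}[Proof of part (2) of theorem~\ref{t.main}]
If both conditions hold, lemma~\ref{l.I}(1) shows that $I_+$ is finite for
every positive $c\ge c_*$. Choosing such a $c$ with $rc<k$ in
theorem~\ref{t.exp}, we see that $R_k(\cc)$ is finite.

Conversely, assume that $R_k(\cc)$ is finite, and let $\bar\mu$ bound the
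means. For $\xi\in\cc$ with $p>0$, apply theorem~\ref{t.exp}(2) and
lemma~\ref{l.I}(2) to the family $\{\xi\}$ and to $c=1/\gamma(\xi)$. This
bounds $1/[k,c]_r$ independently of $\xi$. But $1/[k,c]_r$ is infinite for
$c\ge k/r$, and tends to infinity when $c$ increases to $k/r$. Hence
$c_*<k/r$.

Let $Q:=2\bar\mu$. For each $m\ge1$, choose $\xi^{(m)}\in\cc$ which achieves at
least half of the supremum defining $\omega(Q^{-m})$. Define a mechanism
recursively by $\xi_i:=\xi^{(m)}$ when $Q^{m-1}\le M_{i-1}<Q^m$, and call these
indices $i$ the $m$th block. Each block is finite and the product of its means
is at least $Q/\bar\mu=2$. Hence the sum of $\mu_i-1$ over a block is at least
$\log2$.

Let $i$ belong to the $m$th block. On $\{L_i\ge Q\}$,
$$
X_i-1\ge(L_i-1)/Q,\qquad M_{i-1}+X_i\le3\max\{Q^m,L_i-1\}.
$$
On $\{L_i<Q\}$, one has $\min\{1,Q^{-m}(L_i-1)\}\le Q^{1-m}$. Consequently,
$$
\E\left(\frac{(X_i-1)^2}{M_{i-1}+X_i}\right)
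\ge\frac{\mu_i-1}{3Q^2}\Big(\frac{\omega(Q^{-m})}2-Q^{1-m}\Big).
$$
By lemma~\ref{l.KS}(1), $\Delta(1)$ is finite, so $\sum_m\omega(Q^{-m})$
converges. Since $\omega$ is monotone, $\int_0^1\omega(s)\,\dd s/s$ is finite.
\end{proof}

\section{Arbitrary families}
\label{s.gen}

\subsection{Results}

The first lemma is an elementary substitute for Schr\"oder's functional
equation. The second one is the main step of this section.

\begin{lemma}
\label{l.S}
Let $S(t):=t\,(1-t)^{-\kappa}$ on $[0,1)$. If $p\le q\le1$ and $\kappa q\ge1$,
then $S(f(t))\le q\,S(t)$.
\end{lemma}

\begin{lemma}
\label{l.tail}
Assume that $\cc$ satisfies {\rm(KS)} and that $T_k(\cc)$ is finite. For every
$0<\beta<r/k$, there exists $C$ such that
$$
\E_1(\ee^{-sZ_n/M_n})\le C\,s^{-\beta}
$$
for every mechanism with terms in $\cc$, every $n\ge0$ and every $s>0$.
\end{lemma}

Write $\rho:=p^k\mu^r$. When $T_k(\xi)$ is finite, $\rho<1$ and
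\begin{equation}
\label{e.T}
1\le\E_k\big((k\mu/Z_1)^r\big)=\rho+(1-\rho)\,T_k(\xi)\le T_k(\xi).
\end{equation}
Indeed, the first inequality is Jensen's. It implies that $T_k(\xi)\ge1$,
which gives the last inequality.

\subsection{Proofs}

\begin{proof}[Proof of lemma~\ref{l.S}]
One has $f(t)\le h:=qt+(1-q)t^2$ and $1-h=(1-t)(1+(1-q)t)$. Since
$\kappa\ge1/q\ge1$, Bernoulli's inequality gives
$$
h=qt\,\big(1+(1-q)t/q\big)\le qt\,\big(1+(1-q)t\big)^\kappa .
$$
Hence $S(f(t))\le S(h)\le q\,S(t)$.
\end{proof}

\begin{proof}[Proof of lemma~\ref{l.tail}]
The constants $C$ below depend only on $(\cc,k,r,\beta)$. From
$\ee^{-z}\le r^rz^{-r}$ and (\ref{e.T}), for every $\xi\in\cc$,
$$
\E(\ee^{-sX})^k=\E_k(\ee^{-sZ_1/\mu})\le r^r\,T_k(\cc)\,s^{-r}.
$$
Since also $\E(\ee^{-sX})\le1$, we get, for every $s>0$,
\begin{equation}
\label{e.X}
\E(\ee^{-sX})\le C\,s^{-r/k},\qquad\E(\ee^{-sX})\le C\,s^{-\beta}.
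\end{equation}
Let $\phi_{j,n}(s):=\E(\exp(-sZ_nM_j/M_n)\mid Z_j=1)$. By lemma~\ref{l.KS}(2),
there exists $\sigma>0$ such that $A_\infty(\sigma)\le1/2$ for every mechanism
with terms in $\cc$. Lemma~\ref{l.Lam}, applied to the shifted mechanisms,
yields
\begin{equation}
\label{e.phi}
\phi_{j,n}(s)\le\ee^{-s/2}\qquad\mbox{for }s\le\sigma .
\end{equation}

Let $\tau:=\ee^{-\sigma/2}$. By (\ref{e.X}), $f(\tau)\le C\mu^{-r/k}$. Hence
there exists $\bar\mu\ge1$ such that $f(\tau)\le\mu^{-\beta}\tau$ for every law
in $\cc$ with $\mu>\bar\mu$. Define $S$ with $\kappa:=\bar\mu^\beta$. We claim
that
$$
S(f(t))\le\mu^{-\beta}S(t)\qquad\mbox{for }\xi\in\cc\mbox{ and }t\le\tau .
$$
For $\mu>\bar\mu$, this holds because $f(t)/t$ is nondecreasing and
$f(t)\le t$. For $\mu\le\bar\mu$, it is lemma~\ref{l.S} with $q=\mu^{-\beta}$,
since $p<\mu^{-r/k}\le q$. Each $f_i$ maps $[0,\tau]$ into itself, so we can
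iterate the claim:
\begin{equation}
\label{e.it}
f_1\circ\cdots\circ f_j(t)\le C\,M_j^{-\beta}\,t\qquad\mbox{for }t\le\tau .
\end{equation}

It suffices to consider $s\ge\sigma$. Let $j$ be the largest index in
$\{0,\ldots,n\}$ such that $s':=s/M_j\ge\sigma$. Then $\phi_{j,n}(s')\le\tau$
by (\ref{e.phi}), and (\ref{e.it}) gives
$$
\phi_{0,n}(s)=f_1\circ\cdots\circ f_j(\phi_{j,n}(s'))
\le C\,M_j^{-\beta}\,\phi_{j,n}(s').
$$
If $j=n$, then $\phi_{j,n}(s')=\ee^{-s'}$. If $j<n$, then
$s'/\mu_{j+1}<\sigma$ and (\ref{e.phi}) gives
$$
\phi_{j,n}(s')=f_{j+1}\big(\phi_{j+1,n}(s'/\mu_{j+1})\big)
\le\E(\ee^{-s'X_{j+1}/2}).
$$
In both cases $\phi_{j,n}(s')\le C\,(s')^{-\beta}$, by (\ref{e.X}) in the
second one. This proves the lemma.
\end{proof}

\begin{proof}[Proof of part (1) of theorem~\ref{t.main}]
Let a tilde refer to the shifted mechanism $(\xi_{i+1})_{i\ge1}$. Conditioning
on $Z_1$ yields, with $\rho$ computed for $\xi_1$,
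\begin{equation}
\label{e.rec}
R_{k,n}=\rho\,\widetilde R_{k,n-1}
+\E_k\big((k\mu_1/Z_1)^r\,\widetilde R_{Z_1,n-1}\,;\,Z_1>k\big).
\end{equation}
Apply this to the constant mechanism based on $\xi\in\cc$, and bound
$\widetilde R_{Z_1,n-1}$ from below by $1$. If $R_k$ is finite, we obtain
$$
(1-\rho)\,R_k\ge\E_k\big((k\mu/Z_1)^r\,;\,Z_1>k\big)>0 .
$$
Hence $T_k(\cc)\le R_k(\cc)$. Together with lemma~\ref{l.KS}(1), this shows
that both conditions are necessary.

Next, assume that $B:=T_k(\cc)\,R_{k+1}(\cc)$ is finite. One has
$R_{k,0}=1\le B$. Suppose that $R_{k,n-1}\le B$ for every mechanism with terms
in $\cc$. On $\{Z_1>k\}$, lemma~\ref{l.rep} gives
$\widetilde R_{Z_1,n-1}\le R_{k+1}(\cc)$. Thus (\ref{e.rec}) yields
$R_{k,n}\le\rho B+(1-\rho)B=B$. By induction, $R_k(\cc)\le B$.

Finally, assume that (KS) holds and that $T_k(\cc)$ is finite. Choose $\beta$
strictly between $r/(k+1)$ and $r/k$. By (\ref{e.rep}) and lemma~\ref{l.tail},
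$$
\Gamma(r+1)\,M_n^r\,\E_{k+1}(1/Z_n^r)
\le\int_0^\infty\min\{1,Cs^{-\beta}\}^{k+1}\,\dd(s^r)<\infty .
$$
Hence $R_{k+1}(\cc)$ is finite, and so is $R_k(\cc)$.
\end{proof}

\section{Large initial populations}
\label{s.large}

\begin{proof}[Proof of theorem~\ref{t.gap}]
(1) By lemma~\ref{l.Lam},
$\Lambda_n(x)^r-1\ge r\log\Lambda_n(x)\ge r\,\ee^{-x}A_n(x)$. Moreover,
$$
\E\big(\ee^{-G/k}A_n(G/k)\big)
=\big(k/(k+1)\big)^{r+1}\,\E\big(A_n(G/(k+1))\big).
$$
Lemmas~\ref{l.rep} and \ref{l.A}(3) conclude.

(2) All the estimates below are uniform in $n$ and over the mechanisms under
consideration. By lemma~\ref{l.KS}, $A_\infty(x)\to0$ when $x\to0$. Let
$$
E_n(x):=\Lambda_n(x)^r-1-rA_n(x),
$$
so that $R_{k,n}-1-D_n(k)=\E(E_n(G/k))$.

We first consider small values of $x$. Lemma~\ref{l.Lam} gives
$1-1/\Lambda_n(x)\le A_n(2x)$, hence $\Lambda_n(x)\to1$ when $x\to0$. Using
lemma~\ref{l.Lam} again, then lemma~\ref{l.A}(1) with $\lambda=\Lambda_n(x)$,
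we get
$$
1-1/\Lambda_n(x)\le(1+o(1))\,A_n(x),\qquad\log\Lambda_n(x)\ge\ee^{-x}A_n(x).
$$
Thus, given $\eta>0$, there exists $x_0>0$ such that
$|E_n(x)|\le\eta\,rA_n(x)$ for $x\le x_0$.

We turn to arbitrary values of $x$. If $A_n(2x)\le1/2$, lemma~\ref{l.Lam}
gives $\Lambda_n(x)^r-1\le C\,A_n(2x)$. Otherwise, lemma~\ref{l.rep} gives
$\Lambda_n(x)^r\le2R_{k_0}\,\ee^{k_0x}A_n(2x)$. In both cases,
$$
|E_n(x)|\le C\,\ee^{k_0x}A_n(2x).
$$
For $x>x_0$ and $k\ge1/x_0$, lemma~\ref{l.A}(1) gives
$A_n(2x)\le2kx\,\ee^{2x}A_n(1/k)$. Also,
$D_n(k)\ge r\,\P(G\ge1)\,A_n(1/k)$. Therefore
$$
|R_{k,n}-1-D_n(k)|\le D_n(k)\,
\Big(\eta+C\,\E\big(G\,\ee^{(k_0+2)G/k}\,;\,G>kx_0\big)\Big).
$$
The last expectation tends to $0$ when $k\to\infty$, and $\eta$ is arbitrary.

Finally, $A_n(G/k)\le(1+G)\,\ee^{G/k}A_n(1/k)$. Hence, for $k\ge2$,
$D_n(k)\le C\,A_\infty(1/k)$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{t.hom}]
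For every integer $\ell\ge1$, $\int_0^1\min\{1,s\ell\}\,\dd s/s=1+\log\ell$.
Hence $\int_0^1\omega(s)\,\dd s/s$ is finite for $\cc=\{\xi\}$. Both parts of
lemma~\ref{l.I} apply with $c=1/\gamma(\xi)$. The claims follow from
theorems~\ref{t.exp} and \ref{t.gap} with $r=1$.
\end{proof}

\section{Small initial populations}
\label{s.small}

\begin{proof}[Proof of theorem~\ref{t.small}]
(1) Let $\Phi_j:=f_1\circ\cdots\circ f_j$ and $\tau:=\ee^{-x}$. We apply
lemma~\ref{l.S} with $q=p_i$ and $\kappa=1/p_*$. Neither this lemma nor
(\ref{e.rep}) uses integrability. We obtain
$$
P_j\,t\le\Phi_j(t)\le(1-\tau)^{-1/p_*}P_j\,t\qquad\mbox{for }t\le\tau .
$$
Write $s_j:=s_{j,n}$ and $s_{-1}:=0$. Since $f_i(t)\le t$, one has
$s_0\le s_1\le\cdots\le s_n=x$. By definition,
$\Phi_n(\ee^{-s_j})=\Phi_j(\tau)$.

For $1\le j\le n$ and $s\in[s_{j-1},s_j]$, $\Phi_n(\ee^{-s})$ lies between
$\Phi_j(\tau)$ and $\Phi_{j-1}(\tau)$. Since $P_j\ge p_*P_{j-1}$, this gives
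$\Phi_n(\ee^{-s})\asymp P_j$. For $s\le s_0$, $\Phi_n(\ee^{-s})$ lies in
$[\tau,1]$. For $s\ge x$, $\Phi_n(\ee^{-s})\asymp P_n\,\ee^{-s}$. By
(\ref{e.rep}) and a summation by parts,
$$
\E_k(1/Z_n^r)\asymp P_n^k+\sum_{j=0}^nP_j^k\,(s_j^r-s_{j-1}^r)
=(1+x^r)\,P_n^k+\sum_{j=0}^{n-1}(1-p_{j+1}^k)\,P_j^k\,s_j^r .
$$
It remains to use the bounds $1-p\le1-p^k\le k\,(1-p)$.

(2) By lemma~\ref{l.KS}(2), we can choose $x$ such that $A_\infty(2x)\le1/2$
for every mechanism with terms in $\cc$. Lemma~\ref{l.Lam}, applied to
$(\xi_i)_{i>j}$, then gives $x\le s_{j,n}\,M_n/M_j\le2x$. Insert this in
part (1).
\end{proof}

\section{Bernoulli branching processes}
\label{s.ber}

\subsection{Results}

In this section, $f_y(t):=t-y\,t\,(1-t)$ denotes the generating function of
$(1-y)\delta_1+y\delta_2$. For $x\in(0,1]$, let $\phi_x$ be the Laplace
transform of the limit of $Z_n/(1+x)^n$ in the homogeneous process of
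parameter $x$ started from one individual. This martingale is bounded in
$L^2$, so its limit has mean $1$. Thus $\phi_x$ is strictly convex,
$\phi_x'(0)=-1$ and $\phi_x(s)\ge\ee^{-s}$. Furthermore,
$$
\phi_x((1+x)s)=f_x(\phi_x(s)),\qquad B_k(x)=\int_0^\infty\phi_x(s)^k\,\dd s .
$$
The second formula follows from (\ref{e.rep}) by monotone convergence. The
integral is finite by theorem~\ref{t.main}(2), since $p\mu=1-x^2<1$.

\begin{lemma}
\label{l.sec}
Let $s>0$. If $y>x$, then $f_y(\phi_x(s))<\phi_x((1+y)s)$. If $0\le y\le x$,
then $f_y(\phi_x(s))\ge\phi_x((1+y)s)$.
\end{lemma}

\subsection{Proofs}

\begin{proof}[Proof of lemma~\ref{l.sec}]
Since $f_y$ is affine in $y$,
$$
f_y(\phi_x(s))=\phi_x(s)+(y/x)\,\big(\phi_x((1+x)s)-\phi_x(s)\big).
$$
This is the value at $(1+y)s$ of the affine function which agrees with
$\phi_x$ at $s$ and at $(1+x)s$. By strict convexity, this affine function
lies above $\phi_x$ between these two points, and strictly below $\phi_x$
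beyond them.
\end{proof}

\begin{proof}[Proof of theorem~\ref{t.ber}]
We start with part (2). If $x_i\ge x$ for every $i\le n$, iterating
lemma~\ref{l.sec} gives
\begin{equation}
\label{e.ber}
\phi_x(s)\ge f_{x_1}\circ\cdots\circ f_{x_n}(\phi_x(s/M_n))
\ge\E_1(\ee^{-sZ_n/M_n}).
\end{equation}
Integrating the $k$th powers yields the upper bound.

If $x_i\le x$ for every $i$, the first inequality in (\ref{e.ber}) is
reversed. Let $0<\lambda<1$ and $s>0$. Since $M_n\to\infty$, one has
$\phi_x(s/M_n)\le\ee^{-\lambda s/M_n}$ for large $n$. Hence
$$
\phi_x(s)\le\lim_{n\to\infty}\E_1(\ee^{-\lambda sZ_n/M_n}),
$$
where the sequence on the right is nondecreasing. By monotone convergence,
$\lambda\,B_k(x)\le\lim_nM_n\,\E_k(1/Z_n)$. Letting $\lambda\to1$ gives the
lower bound.

For part (1), let $y>x$. Taking every $x_i$ equal to $y$ in (\ref{e.ber}) and
letting $n\to\infty$, we get $\phi_y\le\phi_x$. By lemma~\ref{l.sec}, for
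every $s>0$,
$$
\phi_y((1+y)s)=f_y(\phi_y(s))\le f_y(\phi_x(s))<\phi_x((1+y)s).
$$
Hence $B_k(y)<B_k(x)$.
\end{proof}

\section*{References}

\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=2pt}
\item Dubuc, S. (1971). La densit\'e de la loi-limite d'un processus en
cascade expansif. \emph{Z. Wahrsch. Verw. Gebiete} {\bf 19}, 281--290.

\item Goettge, R. T. (1976). Limit theorems for the supercritical
Galton-Watson process in varying environments. \emph{Math. Biosci.} {\bf 28},
171--190.

\item Grama, I., Liu, Q. and Miqueu, E. (2017). Harmonic moments and large
deviations for a supercritical branching process in a random environment.
\emph{Electron. J. Probab.} {\bf 22}, no.~99, 1--23.

\item Hambly, B. (1992). On the limiting distribution of a supercritical
branching process in a random environment. \emph{J. Appl. Probab.} {\bf 29},
499--518.

\item Huang, C. and Liu, Q. (2012). Moments, moderate and large deviations for
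a branching process in a random environment. \emph{Stochastic Process. Appl.}
{\bf 122}, 522--545.

\item Iyer, T. (2026). Growth scales and uniform integrability of branching
processes in varying environments. arXiv:2607.05332.

\item Ney, P. E. and Vidyashankar, A. N. (2003). Harmonic moments and large
deviation rates for supercritical branching processes. \emph{Ann. Appl.
Probab.} {\bf 13}, 475--489.

\item Piau, D. (2006a). Harmonic moments of inhomogeneous branching processes.
\emph{Adv. in Appl. Probab.} {\bf 38}, 465--486. Our numbering refers to the
2005 preprint, \emph{Harmonic moments of non homogeneous branching processes},
arXiv:math/0510035.

\item Piau, D. (2006b). Harmonic continuous-time branching moments.
\emph{Ann. Appl. Probab.} {\bf 16}, 2078--2097.

\item Seneta, E. (1968). On recent theorems concerning the supercritical
Galton-Watson process. \emph{Ann. Math. Statist.} {\bf 39}, 2098--2102.
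\end{list}

\end{document}
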